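\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Hmin}{\mathcal{H}_{min}}
\newcommand{\LR}{\mathcal{L}}

\begin{document}

\title{An Optimal Classical Algorithm for\\ Model-Independent Searches for New Physics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much a search for unmodeled anomalies in binned data can gain from spatial correlations. A signal is described only by its strength, its extent and its correlation length, and may have any shape, profile and signs. For Gaussian residuals in any number of dimensions, we derive the asymptotic discovery threshold, including its constant, for both sparse and dense signals. We construct a single test which reaches this threshold in nearly linear time and needs no pseudo-experiments for calibration, and we prove that no test does better. We also analyze the Ising ground state energy proposed for this task by Matchev, Shyamsundar and Smolinsky. It can be computed exactly in classical polynomial time, and it misses the optimal threshold by a power of the trials factor throughout the sparse regime.
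\end{abstract}

\noindent{\em Keywords:} goodness-of-fit tests, anomaly detection, look-elsewhere effect, Ising spin model, isoperimetric inequality

\section{Introduction}

More than a decade after the Higgs boson was found, the Standard Model continues to describe the data from the Large Hadron Collider, and theory gives little guidance on where it will first fail. Searches which commit to no particular signal have therefore become an important part of the experimental program \cite{ALK}. Their basic tool is a goodness-of-fit test, and their basic cost is the look-elsewhere effect \cite{GV,GRL}.

That cost can be lowered by using the fact that a real signal varies coherently from bin to bin.\footnote{Strategies of this kind include scans over windows \cite{Bump}, neural networks \cite{DW}, and combinations of kernel tests with different widths \cite{GL}.} Matchev, Shyamsundar and Smolinsky \cite{MSS} did so by attaching an Ising spin to each bin and taking the ground state energy $\Hmin$ as the test statistic, to be evaluated by simulated annealing or adiabatic quantum optimization. In their one- and two-dimensional pseudo-experiments, $\Hmin$ was more sensitive than $\chi^2$ and other standard tests. This raises the question of how large the gain from spatial correlations can be, and which test realizes it.

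The statistics literature gives partial answers. The exact threshold is known for isolated bins \cite{Ingster,DJ} and for a single sufficiently regular cluster of unknown shape \cite{ACD}. The work closest to ours is that of Kou and Walther \cite{KW}, who treat many blocks of prescribed shape on which the mean is raised. They obtain the constant of the threshold when the blocks are sparse and its exponent when they are dense. For regions restricted only by their perimeter, the graph-cut scan of Sharpnack, Krishnamurthy and Singh \cite{SKS} comes with a guarantee up to logarithmic factors, in the worst case over the volume. Exact constants are also known for classes defined by the sizes of Fourier or wavelet coefficients \cite{Ermakov,IS}, while recent general characterizations of Gaussian detection thresholds hold up to constant factors \cite{APV,ZW}.

In this paper, we find the exact threshold when the number, shapes, sizes, profiles and signs of the anomalous regions are {\em all} unknown, and we give one fast test which attains it. To our knowledge, neither was available before. Let $M$ be the number of correlation volumes in the histogram, which plays the role of a trials factor, and let the signal effectively occupy $m$ of them. The required squared significance is then of order $m\ln M$ for sparse signals and $\sqrt{M\ln\ln M}$ for dense ones. The first constant is fixed by an isoperimetric inequality, and the second by a variational problem for the autocorrelation of the signal. In contrast, $\Hmin$ needs a squared significance of order at least $\sqrt M$ even for a single bump. All our results are analytical.

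\section{The Ising model}
\label{sec:ising}

Let the bins form the grid $\Lambda=\{1,\ldots,n\}^d$, with $d$ fixed and $N=n^d$. The observed and expected counts give the residuals $\Delta_i=(o_i-e_i)/\sqrt{e_i}$. As in \cite{MSS}, we take the background to be known and the counts to be large, and we work in the Gaussian model
\beq
\Delta_i=\mu_i+Z_i,\qquad Z_i\ \text{independent}\ \mathcal N(0,1).
\label{model}
\eeq
The background hypothesis is $\mu=0$. For a signal $\mu\ne0$ we write
\beq
E=\sum_i\mu_i^2,\qquad S=\sum_i|\mu_i| .
\eeq
Thus $\sqrt E$ is the expected significance of a dedicated search which knows $\mu$ exactly. Below, $\Phi$ is the standard normal distribution function, $\|\cdot\|$ is the Euclidean or $L^2$ norm, and $\alpha\in(0,1)$ is a fixed false positive rate.

The Hamiltonian of \cite{MSS} is
\beq
\mathcal H=-\frac14\sum_i\Delta_i|\Delta_i|\,s_i-\sum_{\langle ii'\rangle}J_{ii'}\frac{1+s_is_{i'}}2,
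\qquad J_{ii'}=\frac\lambda4(\Delta_i+\Delta_{i'})^2,
\eeq
where $s_i=\pm1$, $\lambda\ge0$, and each nearest-neighbor bond in $\Lambda$ is counted once. Two of its properties motivate our construction.

First, its minimum is easy to compute. We have
\beq
\mathcal H=-\frac{\chi^2}4-\sum_{\langle ii'\rangle}J_{ii'}
+\bigg[\sum_{i:\,s_i\ne\mathrm{sgn}\Delta_i}\frac{\Delta_i^2}2+\sum_{\langle ii'\rangle:\,s_i\ne s_{i'}}J_{ii'}\bigg].
\eeq
Join each bin to a source if $\Delta_i>0$ and to a sink otherwise, with capacity $\Delta_i^2/2$, and give each bond the capacity $J_{ii'}\ge0$. The bracket is then the capacity of the cut which separates the up spins from the down spins. One maximum-flow computation therefore gives $\Hmin$ exactly, in polynomial time and in any dimension. This is the standard reduction for ferromagnets \cite{PR,GPS}.

Second, its reach is limited. For any $\lambda$, even one which depends on $N$,
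\beq
S+E=o(\sqrt N)\quad\Longrightarrow\quad\text{the true positive rate of the $\Hmin$ test tends to }\alpha .
\label{blind}
\eeq
To prove this, let $F=-\Hmin$. Both $x^2$ and $x|x|$ change by at most $2|xy|+y^2$ under $x\to x+y$. Applying this term by term, uniformly in the spins, gives
\[
\Ex|F(Z+\mu)-F(Z)|=O\big((1+\lambda)(S+E)\big).
\]
The trial states $s_i=\mathrm{sgn}Z_i$ and $s_i\equiv\pm1$ show that $F(Z)\ge\max(\|Z\|^2/4,\sum J_{ii'})$, which exceeds a constant times $(1+\lambda)N$ with probability tending to one. The signal therefore changes $\ln F$ by $o(N^{-1/2})$ in probability. On the other hand, $F$ is homogeneous of degree two, so
\[
\ln F(Z)=\ln\|Z\|^2+\ln F(Z/\|Z\|),
\]
and the two terms are independent. The density of the first is $O(\sqrt N)$ by Stirling's formula, hence so is that of the sum. The probability that $\ln F(Z)$ lies within $o(N^{-1/2})$ of any given cut thus tends to zero, which proves (\ref{blind}). The case $\lambda=0$ is the $\chi^2$ test.

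\section{The multiscale test}
\label{sec:test}

We begin by describing an arbitrary signal with two more numbers. Extend $\mu$ by zero to $\mathbb Z^d$, and let $V(g)=\sum|g_i-g_{i'}|$, summed over all bonds of $\mathbb Z^d$. We define the {\em extent} and the {\em correlation length} of $\mu$ as
\beq
k(\mu)=\frac{S^2}{E},\qquad \ell(\mu)=\frac{2dE}{V(\mu|\mu|)} .
\label{descr}
\eeq
Neither depends on the normalization of $\mu$, and $k(\mu)$ is at most the number of bins in its support. For a flat excess on some region, $k$ is the volume and $\ell$ is $2d$ times the ratio of volume to perimeter. Thus $m$ separate cubes of side $\ell$ and equal height have extent $m\ell^d$ and correlation length $\ell$. A wide Gaussian bump has $k\simeq(2\ell)^d$. For positive integers $m$ and $\ell$, we consider the class
\beq
\Theta(E_1,m,\ell)=\big\{\mu:\ E\ge E_1,\ \ k(\mu)\le m\ell^d,\ \ \ell(\mu)\ge\ell\big\},\qquad M=\frac N{\ell^d}.
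\eeq
Since $\ell(\mu)\ge1$ always, every signal belongs to such a class.

The test examines the data at the lengths $L_j=n\,e^{-j/\ln(j+2)}$, $j=1,2,\ldots$, ending with the first $L_j\le1$. To each length we assign
\beq
M_j=\frac N{L_j^d},\qquad w=\lceil\ln(j+2)\rceil,\qquad
\alpha_j=\frac\alpha2\left[\frac1{\log_2(j+1)}-\frac1{\log_2(j+2)}\right],
\eeq
and two statistics.

The first statistic looks for a surplus of moderately significant regions. Tile $\mathbb Z^d$ by cubic {\em blocks} $B$ of side $b=\lceil L_j/w\rceil$, and group the blocks into cubic {\em windows} $W$ with $w^2$ blocks per side. Sliding the windows along the main diagonal, one block at a time, gives $w^2$ tilings. For each of the $\nu$ windows of a tiling which meet $\Lambda$, compute
\beq
X_W=\sum_{B\subset W,\ B\cap\Lambda\ne\emptyset}\frac1{|B\cap\Lambda|}\Big(\sum_{i\in B\cap\Lambda}\Delta_i\Big)^2
\label{XW}
\eeq
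and its $\chi^2$ $p$-value $p_W$. Let $\nu_t$ be the number of windows with $p_W\le e^{-t}$. We reject the background hypothesis if, for some tiling and some integer $1\le t\le\lceil2\ln M_j\rceil$, the binomial tail at the observed count satisfies
\beq
\Prob\big(\mathrm{Bin}(\nu,e^{-t})\ge\nu_t\big)\le\frac{\alpha_j}{w^2\lceil2\ln M_j\rceil}.
\label{rule1}
\eeq
Counting small $p$-values in this way goes back to \cite{BJ,DJ}. It was applied to block averages in \cite{KW} and to $\chi^2$-type statistics in \cite{GI}. Here the many blocks inside each window allow for an unknown shape.

The second statistic looks for weak correlations spread over the histogram. It is a pair interaction of range $L_j$ between the residuals, with a coupling chosen as follows. By a {\em step function} we mean a finite linear combination of indicators of bounded axis-parallel boxes in $\mathbb R^d$. For such functions, $V$ denotes the sum over faces of the area times the absolute jump, and $A_f(x)=\int f(y)f(y+x)\,dy$ is the autocorrelation. Consider the convex set of finite sums
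\beq
\mathcal C=\Big\{\sum_sA_{f_s}:\ \sum_s\|f_s\|^2=1,\ \ \sum_sV(f_s|f_s|)\le2d\Big\},
\qquad\kappa_d=\inf_{C\in\mathcal C}\|C\|^2 .
\label{kappa}
\eeq
Let $K$ be the unique element of smallest norm in the $L^2$ closure of $\mathcal C$. It is even, it depends only on $d$, and $\|K\|^2=\kappa_d$. We show in Section~\ref{sec:dense} that
\beq
\frac2{(d+2)!}\le\kappa_d\le\frac1{3^d},\qquad\text{so in particular}\quad\kappa_1=\frac13 .
\label{kbounds}
\eeq
With the truncated kernel $K_w(x)=K(x)\prod_{a=1}^d(1-|x_a|/w)_+$, define
\beq
Q_j=\Delta^TG\Delta-\mathrm{tr}\,G,\qquad
G_{ii'}=\frac1{\sqrt{2\kappa_dNL_j^d}}\int_{[0,1]^{2d}}K_w\Big(\frac{i-i'+y-y'}{L_j}\Big)\,dy\,dy' .
\label{Q}
\eeq
We also reject if
\beq
Q_j\ge\sqrt{2\ln(1/\alpha_j)}+2\gamma_j\ln(1/\alpha_j),\qquad\gamma_j=\sqrt{\frac{(2w)^d}{2M_j}} .
\label{rule2}
\eeq
The full test rejects when (\ref{rule1}) or (\ref{rule2}) holds for some $j$. It uses no information about the signal.

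We can now state our main result. Consider any sequence of problems with
\beq
M\to\infty,\qquad m=M^{1-\beta+o(1)},\qquad\beta\in[0,1],\quad\beta\ne\tfrac12 .
\eeq
We call the signals {\em sparse} if $\beta>1/2$ and {\em dense} if $\beta<1/2$. Define
\beq
E_*=\begin{cases}2\rho(\beta)\,m\ln M,&\beta>\frac12,\\[3pt]
2\sqrt{M\ln\ln M/\kappa_d},&\beta<\frac12,\end{cases}
\qquad
\rho(\beta)=\begin{cases}\beta-\frac12,&\beta\le\frac34,\\[3pt]
(1-\sqrt{1-\beta})^2,&\beta\ge\frac34,\end{cases}
\label{Estar}
\eeq
where $\rho$ is the function found for isolated bins in \cite{Ingster,DJ}. For every fixed $\epsilon\in(0,1)$, the following statements hold.
\begin{itemize}
\item[(A)] For every $N$, the false positive rate of the test is at most $\alpha$. Once the data-independent couplings in (\ref{Q}) are tabulated, the test takes $N(\ln N)^{O(1)}$ arithmetic operations and evaluations of standard distribution functions.
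\item[(B)] Its true positive rate tends to one uniformly on $\Theta((1+\epsilon)E_*,m,\ell)$.
\item[(C)] If $\beta>1/2$, every test with false positive rate at most $\alpha$ has worst-case true positive rate at most $\alpha+o(1)$ on $\Theta((1-\epsilon)E_*,m,\ell)$, even if it knows $m$ and $\ell$. If $\beta<1/2$, the same holds on the union of these classes over the lengths $\ell\le\ell'\le\ell M^{1/(2d)}$, each taken with its own $M'=N/\ell'^{\,d}$, $m'=\lceil M'^{\,1-\beta}\rceil$ and $E_*$.
\item[(D)] If $\beta<1/2$ and $\ell\to\infty$ is known, then for fixed $u>0$ the best worst-case true positive rate on $\Theta(u\sqrt{2M/\kappa_d},m,\ell)$ tends to
\beq
\Phi\big(u+\Phi^{-1}(\alpha)\big).
\label{ROC}
\eeq
A single $Q_j$ attains this receiver operating characteristic (ROC) curve.
\end{itemize}
Since (B) holds along every sequence, it also holds uniformly over the range of lengths in (C), so the two statements match.

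To compare with $\Hmin$, note that $S^2\le mNE/M$ on $\Theta$. By (\ref{blind}), $\Hmin$ misses {\em every} signal in the class with $E\ll\min(M/m,\sqrt N)$. For sparse signals this includes all $E\ll\sqrt M$, whereas $E_*=M^{1-\beta+o(1)}$. The gain is therefore at least a factor $M^{\beta-1/2-o(1)}$. For a flat region of perimeter $P=2dm\ell^{d-1}$, the guarantee of \cite{SKS} on a periodic grid requires $E\gg\max(P\ln N,\ln^2N)$, which exceeds $E_*$ by a factor of order at least $\ell^{d-1}$.

Statement (A) can be checked at once. Under the background hypothesis, the $p_W$ of one tiling are independent and uniform, so (\ref{rule1}) has total probability at most $\alpha_j$. For the second rule, Jensen's inequality bounds the Frobenius norm of $G$, and the largest absolute row sum bounds its operator norm:
\beq
\|G\|_F^2\le\frac{\|K_w\|^2}{2\kappa_d}\le\frac12,\qquad
\|G\|_{op}\le\frac{L_j^d\int|K_w|}{\sqrt{2\kappa_dNL_j^d}}\le\gamma_j .
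\label{norms}
\eeq
For any symmetric matrix $G$ and $x>0$,
\beq
\Prob\big(Z^TGZ-\mathrm{tr}\,G>2\|G\|_F\sqrt x+2\|G\|_{op}\,x\big)\le e^{-x}.
\label{LM}
\eeq
This is the Chernoff bound of \cite{LM}, which applies to eigenvalues of either sign because $\ln\Ex\,e^{y(Z_i^2-1)}\le y^2/(1-2|y|)$ for $|y|<1/2$. Hence (\ref{rule2}) also has probability at most $\alpha_j$, and $\sum_j2\alpha_j\le\alpha$. Finally, there are $O(\ln n\ln\ln n)$ lengths, each tiling takes $O(N)$ operations, and $G\Delta$ is a convolution which can be done by fast Fourier transform.

In the rest of the paper, $j$ is the first index with $L_j\le\ell$, and we write $L=L_j$. As $M\to\infty$,
\beq
L/\ell\to1,\qquad M_j/M\to1,\qquad w\sim\ln(1/\alpha_j)\sim\ln\ln M .
\label{scales}
\eeq
All error terms are uniform over the class of signals under discussion.

\section{Results with sparse signals}
\label{sec:sparse}

The reason for (B) is geometric: a signal in $\Theta$ cannot divide itself into pieces weaker than those of $m$ equal cubes. Let $\bar E_W$ be the noncentrality of $X_W$, i.e., expression (\ref{XW}) with $\mu$ in place of $\Delta$. We claim that for each $\delta\in(0,1)$ there is a $c=c(\delta,d)>0$ such that, for large $M$ and every $\mu\in\Theta(E_1,m,\ell)$, one of the tilings satisfies
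\beq
\sum_{W:\ \bar E_W\ge(1-\delta)^2E/m}\bar E_W\ \ge\ cE .
\label{local}
\eeq

We start from the lattice isoperimetric inequality, a consequence of \cite{LW}: a set of $v$ sites has at least $2d\,v^{(d-1)/d}$ boundary bonds. Let $g=\mu^2$. Writing $g$ as an integral of the indicators of its level sets and using Minkowski's inequality gives $\|g\|_{d/(d-1)}\le V(g)/(2d)$, with the maximum norm if $d=1$. H\"older's inequality gives $E^{d+1}\le S^2\|g\|_{d/(d-1)}^d$. Together they yield the Gagliardo--Nirenberg inequality
\beq
E^{d+1}\le S^2\left(\frac{V(\mu^2)}{2d}\right)^d,
\label{GN}
\eeq
which holds for every finitely supported $\mu$ and is an equality for a cube.

We shall apply (\ref{GN}) in each window. Let $E_W$, $S_W$ and $V_W$ be the values of $E$, $S$ and $V(\mu^2)$ when $\mu$ is set to zero outside $W$. A bond between two windows contributes $g_i+g_{i'}$ to $\sum_WV_W$ in place of $|g_i-g_{i'}|$. The excess is at most $2g_i$, where $i$ is the lower endpoint, which lies on an upper face of its block. Now $g_i$ is at most the mean of $g$ over the row of $b$ sites of the block ending at $i$, plus the variation of $g$ along that row. Summed over all upper faces and all $d$ directions, this is at most $dE/b+V(g)$. Each bond between blocks is cut by exactly one of the $w^2$ tilings, so some tiling has
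\beq
\sum_WV_W\le V(g)+\frac2{w^2}\Big(\frac{dE}b+V(g)\Big)\le(1+o(1))\frac{2dE}\ell .
\eeq
Here we used $V(g)\le V(\mu|\mu|)\le2dE/\ell$, $b\ge L/w$ and (\ref{scales}). For this tiling, (\ref{GN}), H\"older's inequality and $S^2\le m\ell^dE$ give
\beq
\sum_WE_W^{\frac{d+1}{d+2}}\le\Big(\sum_WS_W\Big)^{\frac2{d+2}}\Big(\sum_W\frac{V_W}{2d}\Big)^{\frac d{d+2}}
\le(1+o(1))\,m^{\frac1{d+2}}E^{\frac{d+1}{d+2}} .
\eeq
Consequently, the weak windows cannot hold the whole signal:
\beq
\sum_{W:\ E_W<(1-\delta)E/m}E_W\le(1+o(1))(1-\delta)^{\frac1{d+2}}E .
\label{light}
\eeq

It remains to show that summing over blocks loses little. Let $h=\mu|\mu|$. For all real $x,y$,
\beq
(x-y)^2\le2\big|\,x|x|-y|y|\,\big| .
\label{elem}
\eeq
The sum of the squared deviations of $\mu$ from its mean over a block is therefore at most $b^{-d}\sum_{i,i'\in B}|h_i-h_{i'}|$. Join each ordered pair by the path which changes the coordinates one after another. A given bond lies on at most $b^{d+1}/2$ of these paths, and there is no loss if $b=1$. Since $|B\cap\Lambda|\le b^d$, we obtain
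\beq
\sum_W(E_W-\bar E_W)\le(b-1)V(h)\le\frac{2dE}w,
\eeq
where every term on the left is nonnegative. The windows with $\bar E_W<(1-\delta)E_W$ thus have total $E_W$ at most $2dE/(\delta w)=o(E)$. Discarding them together with the windows in (\ref{light}) proves (\ref{local}).

We now prove (B) for $\beta>1/2$. Choose $\delta$ and $r$ with $\rho(\beta)<r<(1-\delta)^2(1+\epsilon)\rho(\beta)$, and with $r<1$ if $\beta<1$. Call a window {\em strong} if $\bar E_W\ge2r\ln M$. By (\ref{local}), the strong windows of some tiling have total noncentrality at least a constant times $m\ln M$. For large $M$, a tiling has $\nu\le(n/(wL)+2)^d\le M$ windows, each with at most $q=w^{2d}=o(\ln M)$ degrees of freedom. By (\ref{LM}), $p_W\le e^{-t}$ whenever $\sqrt{X_W}\ge\sqrt q+\sqrt{2t}$. Projecting the normalized block sums on their mean vector then gives
\beq
\Prob(p_W\le e^{-t})\ge\Phi\big(\sqrt{\bar E_W}-\sqrt q-\sqrt{2t}\big).
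\label{pw}
\eeq

Suppose first that some window has $\bar E_W\ge2r'\ln M$, where $r'=r$ if $\beta=1$ and $r'=3/2$ otherwise. This is always so when $\beta=1$. Take $t=\lfloor\tau\ln M\rfloor$ with $1<\tau<\min(r',2)$. By (\ref{pw}), $\nu_t\ge1$ with probability tending to one. The left side of (\ref{rule1}) is then at most $\nu e^{-t}=O(M^{1-\tau})$, while the right side is $M^{-o(1)}$, so the test rejects.

Otherwise, every window has $\bar E_W<3\ln M$, and the number of strong windows is at least a constant times $m$. Take $t=\lfloor\tau\ln M\rfloor$ with $\tau=\min(4r,1)$. Every window has $p_W\le e^{-t}$ with probability at least $e^{-t}$. For a strong window, (\ref{pw}) raises this to at least $M^{-(\sqrt\tau-\sqrt r)^2+o(1)}\gg e^{-t}$. Hence $\nu_t$ has mean $\nu e^{-t}+y$, where
\beq
y\ge M^{\zeta+o(1)},\qquad\zeta=1-\beta-(\sqrt\tau-\sqrt r)^2 .
\eeq
We have $2\zeta>1-\tau\ge0$. Indeed, for $r<1/4$ this says $r>\beta-1/2$, and for $r\ge1/4$ it says $(1-\sqrt r)^2<1-\beta$; each follows from $r>\rho(\beta)$ in its range. The ratio $y^2/(\nu e^{-t}+y)$ therefore grows at least like a positive power of $M$. The windows are independent, so the variance of $\nu_t$ is at most its mean, and $\nu_t\ge\nu e^{-t}+y/2$ with probability tending to one. By Bernstein's inequality, the left side of (\ref{rule1}) is then at most $\exp[-y^2/(8(\nu e^{-t}+y))]$, and the test again rejects. This proves (B) for sparse signals.

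For the converse statements we draw $\mu$ at random, in such a way that it lies in the class with probability tending to one. Let $\LR$ be the likelihood ratio averaged over $\mu$, and let $\Ex_0$ denote the expectation under the background hypothesis. If we can find a truncation with
\beq
0\le\tilde\LR\le\LR,\qquad\Ex_0\tilde\LR\to1,\qquad\Ex_0\tilde\LR^2\le1+o(1),
\label{trunc}
\eeq
then $\Ex_0|\LR-1|\to0$, and the average true positive rate of any test is at most $\alpha+o(1)$.

For sparse signals, the argument of \cite{Ingster,KW} with equal cubes is enough. Divide the grid into $(1+o(1))M$ cubes of side $\ell$, and form $m$ disjoint groups of $\Gamma=M^{\beta+o(1)}$ cubes. In each group, pick one cube at random and give it the height $z\ell^{-d/2}$, where $z^2=2r\ln M$ and now $r=(1-\epsilon)\rho(\beta)$. This signal lies in $\Theta((1-\epsilon)E_*,m,\ell)$. The ratio $\LR$ is a product over groups of the average of $e^{zY-z^2/2}$, where $Y$ is the normalized sum of the residuals in a cube. Deleting the terms with $Y>\sqrt{2\ln M}$ gives
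\beq
\Ex_0\tilde\LR=\Phi\big(\sqrt{2\ln M}-z\big)^m,\qquad
\Ex_0\tilde\LR^2\le\Big[1+\Gamma^{-1}e^{z^2}\Phi\big(\sqrt{2\ln M}-2z\big)\Big]^m .
\eeq
Thus (\ref{trunc}) holds provided that
\beq
1-\beta-(1-\sqrt r)^2<0,\qquad1-2\beta+2r-(2\sqrt r-1)_+^2<0 .
\eeq
The first condition follows from $r<\rho(\beta)\le(1-\sqrt{1-\beta})^2$. For $r\ge1/4$, the second is twice the first. For $r<1/4$, it reads $r<\beta-1/2$, which also follows from $r<\rho(\beta)$. This proves (C) for sparse signals. To leading order, allowing arbitrary shapes, profiles and signs costs nothing beyond the search for $m$ equal cubes.

\section{Results with dense signals}
\label{sec:dense}

When $\beta<1/2$, no single region need be significant, and the evidence lies in the two-point correlations. We first establish the properties of the kernel $K$. We shall repeatedly use the dilation $f(x)\to v^{-d/2}f(x/v)$, which preserves $\|f\|$, divides $V(f|f|)$ by $v$, and turns $A_f(x)$ into $A_f(x/v)$.

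To prove (\ref{kbounds}), let $h=f|f|$, and let $V_a(h)$ be the contribution to $V(h)$ of the faces normal to axis $a$. By (\ref{elem}),
\[
\|f\|^2-A_f(x)=\tfrac12\|f(\cdot+x)-f\|^2\le\int|h(y+x)-h(y)|\,dy\le\sum_a|x_a|V_a(h).
\]
Every $C\in\mathcal C$ therefore satisfies $C(x)\ge1-\sum_av_a|x_a|$ for some $v_a\ge0$ with $\sum_av_a\le2d$. The cone $K_0(x)=(1-2\sum_a|x_a|)_+$ is symmetric under permutations of the axes, so
\beq
\langle K_0,C\rangle\ge\int K_0(x)\Big(1-2\sum_a|x_a|\Big)dx=\|K_0\|^2=\frac2{(d+2)!}.
\label{cone}
\eeq
The Cauchy--Schwarz inequality now gives the lower bound. For the upper bound, fill $[0,R]^d$ with cubes of side $1/2$ carrying independent, equally likely values $\pm R^{-d/2}$. The mean of $V(f|f|)$ is $2d+O(1/R)$. The mean autocorrelation is $\prod_a(1-2|x_a|)_+$, whose squared norm is $3^{-d}$. Dilating by $1+O(1/R)$ and letting $R\to\infty$ completes the proof.

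The key property of $K$ is that it responds to every sufficiently correlated signal. Let $\|f\|=1$ and $V(f|f|)=2dv$. For $C\in\mathcal C$ and $0\le t\le1$, the dilation of $(1-t)C+tA_f$ by $1-t+tv$ lies in $\mathcal C$. Letting $C\to K$, we get
\[
(1-t+tv)^d\,\|(1-t)K+tA_f\|^2\ge\kappa_d,
\]
with equality at $t=0$. The derivative at $t=0$ is thus nonnegative. Restoring the normalization, we find for every step function
\beq
\langle K,A_f\rangle\ge\kappa_d\Big[\Big(1+\frac d2\Big)\|f\|^2-\frac14V(f|f|)\Big].
\label{affine}
\eeq
Now cut $f$ into pieces along a uniformly shifted grid of cubes of side $w$. On average, the autocorrelations of the pieces add up to $A_f(x)\prod_a(1-|x_a|/w)_+$, and the cuts add at most $2d\|f\|^2/w$ to the sum of their variations. Summing (\ref{affine}) over the pieces and averaging over the shift gives
\beq
\langle K_w,A_f\rangle\ge\kappa_d\Big(1-\frac d{2w}\Big)\|f\|^2\qquad\text{whenever}\quad V(f|f|)\le2d\|f\|^2 .
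\label{key}
\eeq

We can now compute the power of $Q_j$. Given $\mu\in\Theta(E_1,m,\ell)$, let $f$ equal $L^{d/2}\mu_i$ on the cell $(i+[0,1)^d)/L$. Then $\|f\|^2=E$ and $V(f|f|)=LV(\mu|\mu|)\le2dE$, so (\ref{key}) applies:
\beq
\mu^TG\mu=\frac{L^d\langle K_w,A_f\rangle}{\sqrt{2\kappa_dNL^d}}\ge(1-o(1))\,E\sqrt{\frac{\kappa_d}{2M}} .
\label{mean}
\eeq
Write $Q_j=Q^0+2\mu^TGZ+\mu^TG\mu$, with $Q^0=Z^TGZ-\mathrm{tr}\,G$. By (\ref{norms}), $Q^0$ has variance at most one. The middle term has standard deviation at most $2\gamma_j\sqrt E$, which is a fraction $O(w^{d/2}/\sqrt E)=o(1)$ of the right side of (\ref{mean}). If $E\ge(1+\epsilon)E_*$, that side is at least $(1+\epsilon-o(1))\sqrt{2\ln\ln M}$. The cut in (\ref{rule2}) is $(1+o(1))\sqrt{2\ln\ln M}$, so (B) follows for dense signals.\footnote{By (\ref{cone}), the same proof works with the explicit cone $K_0$ in place of $K_w$ and $2/(d+2)!$ in place of $\kappa_d$. By (\ref{kbounds}), this version is exactly optimal for $d=1$. The signal amplitude it requires exceeds the optimal one by less than $8\%$ for $d=2$ and $23\%$ for $d=3$.}

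Suppose in addition that $\ell\to\infty$. Then the averages in (\ref{Q}) are taken on a mesh $1/L\to0$, while $K_w\to K$ in $L^2$ and only a fraction $O(wL/n)=o(1)$ of the rows of $G$ are affected by the boundary. Hence $\mathrm{Var}\,Q^0=2\|G\|_F^2\to1$. Since $\|G\|_{op}\to0$, Lyapunov's theorem in the eigenbasis of $G$ shows that $Q^0$ is asymptotically standard normal. The rule $Q_j\ge-\Phi^{-1}(\alpha)$ therefore attains (\ref{ROC}), and an $o(1)$ change of the cut makes its false positive rate exactly $\alpha$.

It remains to show that no test does better. We use a dilute gas of faint droplets whose mean autocorrelation is close to $K$. Fix a small $\eta>0$. By (\ref{kappa}) and a slight dilation, there are finitely many step functions $f_s$ of unit norm and probabilities $\omega_s$ such that
\beq
\sum_s\omega_sV(f_s|f_s|)<2d,\qquad C=\sum_s\omega_sA_{f_s},\qquad\|C\|^2\le(1+\eta)\kappa_d .
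\label{shapes}
\eeq
Let their supports lie in $[0,D]^d$ with $D$ an integer. Moving their faces to the nearest multiples of $1/\ell$ and normalizing gives lattice vectors $\varphi_s$ of unit norm, supported in a cube of side $D\ell$. As $\ell\to\infty$, we have $\ell V(\varphi_s|\varphi_s|)\to V(f_s|f_s|)$, and their mean lattice autocorrelation is $C_\ell(x)=C(x/\ell)+o(1)$ uniformly. In particular, $\sum_xC_\ell(x)^2\sim\ell^d\|C\|^2$.

Choose an integer $R\ge2D$ with $R^d\le(1+\eta)(R-D)^d$, and place $n_c\sim M/R^d$ disjoint cells of side $R\ell$ in the grid. Independently in each cell, with probability $p$, insert a droplet $\pm z\varphi$. Its sign is fair, its shape is $\varphi_s$ with probability $\omega_s$, and its position is uniform among $((R-D)\ell)^d$ translates inside the cell. For a target strength $E_1=M^{1/2+o(1)}$, we set
\beq
z^2=M^{\beta/2-1/4}\to0,\qquad n_cpz^2=(1+\eta)E_1 .
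\eeq
The expected number of droplets is $M^{3/4-\beta/2+o(1)}$, which diverges but is $o(m)$, and $p\to0$. By the law of large numbers and (\ref{shapes}), the signal has $E\ge E_1$, $\ell(\mu)\ge\ell$ and support smaller than $m\ell^d$, with probability tending to one. It then lies in $\Theta(E_1,m,\ell)$.

The likelihood ratio is a product over cells of independent factors $1+pY$, where
\[
Y=\Ex_\varphi\big[e^{-z^2/2}\cosh(z\langle\varphi,\Delta\rangle)\big]-1 .
\]
We have $\Ex_0Y=0$, $Y\ge-z^2/2$ and, by Minkowski's inequality, $\Ex_0|Y|^3=O(z^6)$. For two independent droplets $\varphi,\varphi'$ in one cell,
\beq
\Ex_0Y^2=\Ex\cosh\big(z^2\langle\varphi,\varphi'\rangle\big)-1\le(1+o(1))\,\frac{z^4}2\,\frac{\sum_xC_\ell(x)^2}{((R-D)\ell)^d}.
\eeq
Here we used that the squared overlaps of two vectors, summed over all relative translations, add up to the inner product of their autocorrelations. It follows that
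\beq
\sigma^2\equiv n_cp^2\,\Ex_0Y^2\le(1+\eta)^4(1+o(1))\,\frac{\kappa_dE_1^2}{2M}.
\label{sigma}
\eeq

In the setting of (D), this reads $\sigma\le(1+\eta)^2u+o(1)$. Moreover, $n_cp^3\Ex_0|Y|^3=O(M^{-1/2})$. Expanding $\ln(1+pY)$ to second order and applying Lyapunov's theorem, we see that $\ln\LR$ tends in law to $\mathcal N(-\sigma^2/2,\sigma^2)$ under the background hypothesis, along any subsequence on which $\sigma$ converges. By Le Cam's third lemma \cite{vdV}, its limit under the random signal is $\mathcal N(\sigma^2/2,\sigma^2)$. The Neyman--Pearson lemma then bounds the average true positive rate of any test by $\Phi(\sigma+\Phi^{-1}(\alpha))+o(1)$. Letting $\eta\to0$ proves (D).

Finally, we prove (C) for dense signals. The factor $\ln\ln M$ is the look-elsewhere effect of the unknown length, a phenomenon found for smoothness classes by Spokoiny \cite{Spok}. As there, we mix widely separated lengths:
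\[
\ell_t=\ell\,\Omega^t,\qquad\Omega=\lceil\ln M\rceil,\qquad t=1,\ldots,T=\Big\lfloor\frac{\ln M}{2d\ln\Omega}\Big\rfloor .
\]
These lie in the range of (C) and tend to infinity. They satisfy $N/\ell_t^d\ge\sqrt M$, and $\ln T\sim\ln\ln M$. Let $\LR_t$ be the likelihood ratio of the droplet gas at length $\ell_t$, with $E_1$ equal to $1-\epsilon$ times the corresponding $E_*$, and let $\LR=T^{-1}\sum_t\LR_t$. Put $\theta=\epsilon/2$. For small $\eta$ and large $M$, (\ref{sigma}) gives $\sigma_t^2\le2(1-2\theta)\ln T$ for all $t$.

Since $pY\ge-o(1)$, Taylor's theorem gives
\[
(1+pY)^{1+\theta}\le1+(1+\theta)pY+\tfrac12\theta(1+\theta)(1+o(1))\,p^2Y^2 .
\]
Taking expectations and multiplying over cells, we get $\Ex_0\LR_t^{1+\theta}\le T^{\theta(1+\theta)(1-2\theta)+o(1)}$. Define $\tilde\LR$ by setting each $\LR_t$ to zero when it exceeds $T^{1-\theta}$. Then
\beq
1-\Ex_0\tilde\LR\le T^{-\theta(1-\theta)}\max_t\Ex_0\LR_t^{1+\theta}\le T^{-2\theta^3+o(1)},\qquad
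\Ex_0\tilde\LR^2\le T^{-\theta}+\max_{t<t'}\Ex_0\LR_t\LR_{t'} .
\eeq
The cross term equals $\Ex\,e^{\langle\mu,\mu'\rangle}$, where $\mu$ and $\mu'$ are independent gases at the lengths $\ell_t<\ell_{t'}$; primes refer to the second gas. A droplet of $\mu$ meets at most $2^d$ cells of $\mu'$, so $|z\langle\varphi,\mu'\rangle|\le2^dzz'\le1$. Also, by Young's convolution inequality, the sum of $\langle\varphi,\mu'\rangle^2$ over all translates of $\varphi$ is at most $\|\varphi\|_1^2\|\mu'\|^2\le(D\ell_t)^d\|\mu'\|^2$. We average first over $\mu$, using $\cosh x\le1+x^2$ for $|x|\le1$ and $R\ge2D$, and then over the binomial number of droplets in $\mu'$:
\beq
\Ex\,e^{\langle\mu,\mu'\rangle}\le\Ex\,e^{pz^2\|\mu'\|^2}\le\exp\big(2pz^2\,n_c'p'z'^2\big)
=\exp\big(O(\Omega^{-d/2}\ln\ln M)\big)\to1 .
\eeq
Thus (\ref{trunc}) holds, which completes the proof of (A)--(D).

\section{Conclusions and outlook}

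We have found the asymptotic limit (\ref{Estar}) of a model-independent search in binned data, for signals restricted only by their extent and correlation length, and a nearly linear-time test which reaches it without knowing either. The hardest sparse signals are collections of equal cubes. The hardest dense ones are gases of faint droplets with the least possible autocorrelation. The converse statements apply to every function of the data, so they also bind neural networks and quantum algorithms. These results confirm the insight of \cite{MSS} that spatial correlations reduce the look-elsewhere effect. They also show that the available reduction is much larger than $\Hmin$ achieves, and that it requires no quantum hardware.

Our optimality statements are asymptotic and worst-case, and some of the error terms decrease only like $1/\ln\ln M$. We make no claim about the ranking of tests on the small grids studied in \cite{MSS}, which is a numerical question. The power calculations assume the Gaussian model (\ref{model}) with a known background. Statement (A) remains exact for Poisson counts of any size if the $\Delta_i$ are replaced by randomized quantile residuals \cite{DS}, which are standard normal under the background hypothesis. The dense converse uses both excesses and deficits, as arise from interference or mismodeling, and does not apply to a search restricted to excesses.

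Three problems remain open: the constant at the transition $\beta=1/2$, a closed form for $\kappa_d$ when $d\ge2$, and the corresponding thresholds in the presence of nuisance parameters.

\end{document}
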